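\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kmix}{\mathcal{K}^{\mathrm{mix}}}
\newcommand{\Bmix}{\mathcal{B}^{\mathrm{mix}}}
\newcommand{\NS}{\mathrm{NS}_{\RR}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{sym}

\title[Diagonalizations and K\"ahler classes]{Diagonalizations of volume polynomials\\ of K\"ahler classes}
\author{Claude}
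\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the diagonalization theorem for denormalized volume polynomials to mixed intersection numbers of nef $(1,1)$-classes on compact K\"ahler manifolds. Conversely, we prove that diagonalization singles out the projective volume polynomials among the K\"ahler ones. As an application, realizable K\"ahler volume polynomials are closed neither under diagonalization of their denormalizations nor under differentiation.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $X$ be a compact K\"ahler manifold of dimension $d+r$ with nef $(1,1)$-classes $\omega_1,\ldots,\omega_n$ and $\eta_1,\ldots,\eta_r$. We consider the polynomial
\begin{equation}\label{eq:mixed}
 f=\frac1{d!}\int_X\eta_1\cdots\eta_r\Big(\sum_i x_i\omega_i\Big)^d
\end{equation}
and its \emph{denormalization}
\[
 \sum_{|\alpha|=d}\big(\eta_1\cdots\eta_r\cdot\omega_1^{\alpha_1}\cdots\omega_n^{\alpha_n}\big)\,x^\alpha .
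\]
The $\eta_j$ will be called \emph{auxiliary classes}. Limits of non-negative multiples of polynomials \eqref{eq:mixed} are \emph{mixed K\"ahler volume polynomials}, and we write $\Kmix$ for the set they form. Requiring $r=0$ gives the set $\cK$ of \emph{K\"ahler volume polynomials}. Nef divisors on complex projective varieties give in the same way the set $\cV$ of \emph{projective volume polynomials}. In that case auxiliary classes make no difference, by Bertini's theorem. Resolution of singularities shows that
\[
 \cV\subseteq\cK\subseteq\Kmix .
\]

The main theorem of Ross and S\"uss \cite{RS} says that denormalized projective volume polynomials are closed under the \emph{diagonalization}
\[
 p(v_1,\ldots,v_k,x_1,\ldots,x_m)\longmapsto p(v_1,\ldots,v_k,u,\ldots,u).
\]
Grund, Huh, Micha{\l}ek, S\"uss and Wang \cite{GHMSW} closed a gap in its proof and extended it to a symbol theorem, which holds over any field and, for semiample divisors, without limits. These arguments intersect subvarieties, whereas a K\"ahler manifold may have no proper subvarieties of positive dimension. Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX} point out that their use of the resulting operators has no known K\"ahler analogue. What is available for K\"ahler classes are statements of Hodge--Riemann type \cite{RT,RSW}, and the fact that diagonalizations are denormalized Lorentzian \cite[Lemma~4.8]{BLP}.

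Our main result removes the algebraicity hypothesis.

\begin{theorem}[Diagonalization]\label{thm:main}
Every diagonalization of a denormalized mixed K\"ahler volume polynomial is a denormalized mixed K\"ahler volume polynomial.
\end{theorem}

We obtain this from an exact criterion. Call a set of homogeneous polynomials \emph{admissible} if it contains a variable and is closed under non-negative multiples, limits, products, non-negative linear substitutions and partial derivatives.

\begin{theorem}[Criterion]\label{thm:criterion}
For an admissible set $\cC$ the following are equivalent.
\begin{enumerate}
\item The denormalizations of members of $\cC$ are closed under diagonalization.
\item They are closed under products.
\item For every $m\geq1$ the set $\cC$ contains
\[
 P_m(w,z_1,\ldots,z_m)=\int_0^w(z_1+t)\cdots(z_m+t)\,dt .
\]
\end{enumerate}
\end{theorem}

The criterion also recovers the theorem of \cite{RS} over every algebraically closed field, and it applies to mixed volumes of convex bodies. It yields the other familiar operators, too.

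\begin{theorem}[Operators, $\subset$ Corollaries~\ref{cor:symbol} and~\ref{cor:operators}]
Every homogeneous linear operator whose symbol lies in $\Kmix$ preserves $\Kmix$. This covers normalization, upper and lower truncation, and polarization.
\end{theorem}

One would like to dispense with the auxiliary classes in Theorem~\ref{thm:main}. The following converse shows what stands in the way: without them, diagonalization forces algebraicity.

\begin{theorem}[Converse]\label{thm:converse}
Let $\cC\subseteq\cK$ be closed under multiplication by variables and under non-negative linear substitutions. If the denormalizations of its members are closed under diagonalization, then $\cC\subseteq\cV$.
\end{theorem}

Thus $\cV$ is the largest subset of $\cK$ with these closure properties.

\begin{corollary}\label{cor:equivalence}
The following are equivalent.
\begin{enumerate}
\item Denormalized K\"ahler volume polynomials are closed under diagonalization.
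\item K\"ahler volume polynomials are closed under partial derivatives.
\item Every K\"ahler volume polynomial is a projective volume polynomial.
\end{enumerate}
\end{corollary}

We do not decide whether these three statements hold; see \cite{Huh,HMWX} for the various notions of volume polynomial. We do settle the first two when no limits are allowed. Call a polynomial \emph{K\"ahler realizable} if it is a non-negative multiple of some \eqref{eq:mixed} with $r=0$.

\begin{theorem}[Realizability]\label{thm:realizable}
The denormalizations of K\"ahler realizable polynomials are not closed under diagonalization, already in degree $4$. K\"ahler realizable polynomials are not closed under partial derivatives. Both statements remain true if realizations are required to use semipositive forms.
\end{theorem}

This is in contrast with semiample divisors, for which both operations preserve realizability \cite{GHMSW}.

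Section~\ref{sec:main} contains the proofs of the first three theorems, which are elementary. The converse is proved in Section~\ref{sec:converse}, and Theorem~\ref{thm:realizable} in Section~\ref{sec:realizable}. These last two sections depend on the transcendental Morse inequality recently established by Tosatti \cite{Tos}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and Conventions}
For $\alpha\in\NN^n$ we put $x^{[\alpha]}=x^\alpha/\alpha!$. The \emph{normalization} is the linear map given by $N(x^\alpha)=x^{[\alpha]}$, so the denormalization of $f$ is $N^{-1}(f)$. Limits are taken in a fixed degree and a fixed finite set of variables, and $0$ is homogeneous of every degree. A non-negative linear substitution is $f(x)\mapsto f(Ay)$ for a matrix $A$ with non-negative entries. This includes renaming variables and setting them to zero. For $a\in\RR^n$ we write $\partial_a=\sum a_i\partial_{x_i}$.

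A linear operator $T\colon\RR[x]\to\RR[y]$ is \emph{homogeneous} if it shifts degrees by a fixed integer. We extend it $\RR[v]$-linearly to polynomials in further variables $v$. We say that $T$ \emph{preserves} $\cC$ if all these extensions map members of $\cC$ to $\cC$. The same terminology applies to operators defined only on $\RR[x]_{\leq\mu}$, the span of the $x^\alpha$ with $\alpha\leq\mu$. Two examples are
\[
 \Delta\colon x_1^{[i]}x_2^{[j]}\longmapsto u^{[i+j]}
 \qquad\text{and}\qquad
 I_x\colon x^{[i]}\longmapsto x^{[i+1]} .
\]
The second is the antiderivative. Since variables can be identified two at a time, $N^{-1}(\cC)$ is closed under diagonalization exactly when $\Delta$ preserves $\cC$.

\subsection{Admissible sets of volume polynomials}
For an algebraically closed field $\Bbbk$, let $\cV_\Bbbk$ consist of the limits of non-negative multiples of polynomials $\frac1{d!}(\sum x_iD_i)^d$, where the $D_i$ are nef divisors on a projective variety of dimension $d$ over $\Bbbk$. So $\cV=\cV_\CC$. Let $\Bmix$ be defined like $\Kmix$, with mixed volumes of convex bodies in $\RR^{d+r}$ in place of intersection numbers.

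\begin{lemma}\label{lem:admissible}
The sets $\cV_\Bbbk$, $\Kmix$ and $\Bmix$ are admissible. The set $\cK$ has all the required properties except possibly closure under derivatives. All four sets contain the polynomials $\vol(\sum x_iC_i)$ of convex bodies $C_i$, and in particular every $P_m$.
\end{lemma}

\begin{proof}
Substitutions correspond to non-negative combinations of the classes or bodies. Products in disjoint sets of variables correspond to products of the underlying spaces, and general products follow by substitution. Applying $\partial_{x_i}$ to \eqref{eq:mixed} adds $\omega_i$ to the auxiliary classes, and the same holds for bodies. For $\cV_\Bbbk$ we may assume, by scaling and taking limits, that $D_i$ is very ample. If $d\geq2$, then $\partial_{x_i}$ corresponds to restriction to a general member of $|D_i|$, which is a variety by Bertini's theorem. If $d\leq1$, the derivative is a non-negative constant.

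Volume polynomials of convex bodies lie in $\cV_\Bbbk$ by approximation with rational polytopes and the toric dictionary \cite[Section~5.4]{Ful}. Finally, let $Q\subset\RR^{m+1}$ be the convex hull of $0$ and $[0,1]^m\times\{1\}$. The slice of $wQ+\sum_kz_k[0,e_k]$ at height $t\in[0,w]$ is a box with sides $z_k+t$. Hence this body has volume $P_m$.
\end{proof}

\begin{remark}\label{rem:directional}
An admissible set is closed under $\partial_a$ for $a\in\RR^n_{\geq0}$, because $\partial_af=\partial_sf(x+sa)|_{s=0}$.
\end{remark}

\subsection{Positivity of $(1,1)$-classes}\label{sec:kahler}
This subsection is not needed before Section~\ref{sec:converse}. Let $X$ be a connected compact K\"ahler manifold of dimension $d\geq2$. A \emph{modification} is a bimeromorphic morphism from another such manifold onto $X$, and we identify classes with their pullbacks. Let $\NS\subseteq H^{1,1}(X,\RR)$ be the real span of the rational $(1,1)$-classes.

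We write $\gamma\preceq\gamma'$ if $\gamma'-\gamma$ is pseudoeffective. A pseudoeffective class has non-negative intersection with any $d-1$ nef classes. So intersection numbers of nef classes are monotone for $\preceq$ in each argument. The volume function on $H^{1,1}(X,\RR)$ is continuous, monotone for $\preceq$ and invariant under modifications. It is positive exactly on big classes, and equals $\omega^d$ on a nef class $\omega$ \cite{Bou02}. We also use the following results.

\begin{enumerate}
\item[(H)] \emph{Hodge index theorem} \cite{DN}. If $\Theta$ is a product of $d-2$ nef classes, then the form $(\gamma,\gamma')\mapsto\gamma\gamma'\Theta$ on $H^{1,1}(X,\RR)$ has at most one positive eigenvalue. This gives the Khovanskii--Teissier inequalities, in particular
\[
 (\kappa^{d-1}\theta)(\omega^{d-1}\theta)^{d-2}\leq(\kappa\,\omega^{d-2}\theta)^{d-1}\qquad\text{for nef }\kappa,\omega,\theta .
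\]
\item[(F)] \emph{Fujita approximation} \cite[Theorem~1.4]{Bou02}. If $\gamma$ is big, then on a suitable modification $\gamma=\kappa+E$, with $\kappa$ K\"ahler, $E$ an effective real divisor, and $\kappa^d$ as close to $\vol(\gamma)$ as we like.
\item[(Z)] \emph{Divisorial Zariski decomposition} \cite[Sections~2 and~3]{Bou04}. Every pseudoeffective class is the sum of an effective real divisor and a limit of push-forwards of K\"ahler classes from modifications.
\item[(M)] \emph{Morse inequality} \cite[Theorem~1.1]{Tos}. If $\omega$ and $\theta$ are nef, then $\vol(\omega-\theta)\geq\omega^d-d\,\omega^{d-1}\theta$.
\end{enumerate}
By (M), for nef classes $\omega,\theta$ with $\omega^d>0$,
\begin{equation}\label{eq:big}
 C\omega-\theta\ \text{ is big whenever }\ C>d\,\frac{\omega^{d-1}\theta}{\omega^d}.
\end{equation}

\section{Proof of the Main Theorem}\label{sec:main}

The first lemma reconstructs an operator from its values on products of linear forms. It is modelled on the symbol theorems of Borcea--Br\"and\'en \cite{BB} and Br\"and\'en--Huh \cite[Theorem~3.2]{BH}. The usual argument polarizes the input polynomial, which we are not yet able to do. We therefore leave the input untouched, at the cost of a factor that tends to $1$.

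\begin{lemma}\label{lem:test}
Let $\cC$ be admissible. A homogeneous linear operator $T\colon\RR[x_1,\ldots,x_n]\to\RR[y]$ preserves $\cC$ if and only if
\[
 G_m(y,z):=T\Big(\prod_{i=1}^n\prod_{k=1}^m(x_i+z_{ik})\Big)
\]
lies in $\cC$ for every $m\geq1$.
\end{lemma}

\begin{proof}
The condition is necessary, as $\cC$ contains all products of non-negative linear forms. For sufficiency take $f(v,x)\in\cC$ and put
\[
 f_m=\prod_{i=1}^n\prod_{k=1}^m\Big(\partial_{z_{ik}}+\frac1m\partial_{x_i}\Big)\big(f\cdot G_m\big)\Big|_{x=z=0}.
\]
By Remark~\ref{rem:directional} we have $f_m\in\cC$. It remains to show that $f_m\to T(f)$. By linearity we may check this for $f=x^\alpha$.

For a set $S$ of pairs $(i,k)$, let $S^c$ be its complement, and let $\alpha(S)_i$ be the number of $k$ with $(i,k)\in S$. Then
\[
 G_m=\sum_Sz^{S^c}\,T(x^{\alpha(S)}),
\]
while the differential operator equals $\sum_Sm^{-|S|}\partial_x^{\alpha(S)}\partial_z^{S^c}$. At $x=z=0$ only the sets with $\alpha(S)=\alpha$ contribute. There are $\prod_i\binom m{\alpha_i}$ of them, so
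\[
 f_m=\prod_{i=1}^n\frac{m(m-1)\cdots(m-\alpha_i+1)}{m^{\alpha_i}}\cdot T(x^\alpha).
\]
This tends to $T(x^\alpha)$.
\end{proof}

\begin{lemma}\label{lem:antiderivative}
If the antiderivative preserves an admissible set $\cC$, then so does $\Delta$.
\end{lemma}

\begin{proof}
For $M\geq1$ the operator
\[
 \Delta_M(f)=4^M\binom{2M}{M}^{-1}\partial_u^{2M}\Big(\big(I_{x_1}^MI_{x_2}^Mf\big)\big|_{x_1=x_2=u/2}\Big)
\]
preserves $\cC$. It sends $x_1^{[i]}x_2^{[j]}$ to $u^{[i+j]}$ times
\[
 2^{-i-j}\binom{2M+i+j}{M+i}\binom{2M}{M}^{-1}
 =\frac{\prod_{l=1}^{i+j}(2M+l)}{\prod_{l=1}^{i}(2M+2l)\prod_{l=1}^{j}(2M+2l)} .
\]
This factor tends to $1$, so $\Delta_M(f)\to\Delta(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (1). For polynomials in disjoint sets of variables we have $N(pq)=N(p)N(q)$. An arbitrary product arises from such a product by diagonalizations, so (2) holds.

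Assume (2). As $I_w(f)=N(w\cdot N^{-1}(f))$, the antiderivative preserves $\cC$. Applying it to $\prod_k(z_k+w)$ gives (3).

Assume (3). For $T=I_x$, the polynomials $G_m$ of Lemma~\ref{lem:test} are the $P_m$. Hence the antiderivative preserves $\cC$, and Lemma~\ref{lem:antiderivative} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:admissible}, Theorem~\ref{thm:criterion} applies to $\Kmix$. It also applies to $\cV_\Bbbk$ and $\Bmix$.
\end{proof}

Following \cite{GHMSW}, the \emph{symbol} of a homogeneous operator $T\colon\RR[x]_{\leq\mu}\to\RR[y]$ is
\[
 \sym_T=\sum_{\alpha\leq\mu}T(x^{[\alpha]})\,w^{[\mu-\alpha]}.
\]

\begin{corollary}\label{cor:symbol}
Let $\cC$ be admissible and contain all $P_m$.
\begin{enumerate}
\item The operator $T$ preserves $\cC$ if and only if $\sym_T\in\cC$.
\item Let $g\in\RR[x]_{\leq\mu}$ be homogeneous with $g(\partial_w)w^{[\mu]}\in\cC$. Then $g(\partial_x)$ preserves $\cC$.
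\end{enumerate}
\end{corollary}

\begin{proof}
The symbol is the image under $T$ of $\prod_i(x_i+w_i)^{\mu_i}/\mu_i!$, which shows necessity in (1). Let $\Psi$ be the operator that applies $\Delta$ to each pair $(x_i,w_i)$, with output variable $u_i$, and then applies $\partial_u^\mu$. It preserves $\cC$ by Theorem~\ref{thm:criterion}. It sends $x^{[\beta]}w^{[\mu-\alpha]}$ to $u^{[\beta-\alpha]}$ if $\alpha\leq\beta$, and to $0$ otherwise. Therefore
\[
 \Psi(f\cdot\sym_T)\big|_{u=0}=T(f)
 \qquad\text{and}\qquad
 \Psi\big(f\cdot g(\partial_w)w^{[\mu]}\big)\big|_{u=x}=g(\partial_x)f,
\]
where in the first identity $f$ has degree at most $\mu_i$ in each $x_i$.
\end{proof}

For $\cC=\cV_\Bbbk$ this is due to \cite{GHMSW}, and the polynomials $g$ in (2) are Aluffi's covolume polynomials \cite{Alu}. Since $\cV\subseteq\Kmix$, complex covolume polynomials preserve $\Kmix$ as well. Schubert polynomials are examples.

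\begin{corollary}\label{cor:operators}
Normalization, upper and lower truncation, and polarization preserve $\Kmix$ and $\Bmix$.
\end{corollary}

\begin{proof}
We treat one variable at a time. The symbols of the normalization and of the truncation to exponents in an interval $J\subseteq[0,\mu]$ are
\[
 \sum_{i\leq\mu}\frac1{i!}\,y^{[i]}w^{[\mu-i]}
 \qquad\text{and}\qquad
 \sum_{i\in J}y^{[i]}w^{[\mu-i]} .
\]
Their normalized coefficients are log-concave without internal zeros. So they are volume polynomials of pairs of convex bodies, by Shephard's theorem \cite{She}. Polarization sends $x^i$ to $\binom\mu i^{-1}$ times the $i$-th elementary symmetric polynomial in $y_1,\ldots,y_\mu$. Its symbol is $\frac1{\mu!}\prod_k(y_k+w)$. Now use Lemma~\ref{lem:admissible} and Corollary~\ref{cor:symbol}.
\end{proof}

\begin{remark}
Condition (3) in Theorem~\ref{thm:criterion} is not automatic. Homogeneous stable polynomials with non-negative coefficients form an admissible set, but $3P_2(w,1,1)=(w+1)^3-1$ has non-real roots.
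\end{remark}

\begin{remark}
For convex bodies, diagonalization can also be realized by Cayley sums. Here the auxiliary bodies cannot be avoided. Let $C_1,C_2,C_3\subset\RR^2$ be the segments from $0$ to $e_1$, $e_2$ and $e_1+e_2$. Together with $\frac12(C_1+C_2+C_3)$ they have the volume polynomial
\[
 v_1v_2+v_1v_3+v_2v_3+x(v_1+v_2+v_3)+\tfrac34x^2 .
\]
Substituting $x=(x_1+x_2)/2$ and applying $\Delta$ multiplies the last term by $\frac34$ and keeps the others. The iterates converge to the elementary symmetric quadric in four variables. This is not a limit of volume polynomials of planar bodies \cite{She}; see also \cite[Section~2]{Huh}.
\end{remark}

\section{Proof of the Converse}\label{sec:converse}

We will show that certain equalities between intersection numbers force classes to be algebraic, and that this persists when the equalities hold only in the limit. The first step is an inradius estimate. Its proof follows the strategy used for Diskant's inequality in \cite[Theorem~F]{BFJ}, but the resulting bound does not involve $\theta^d$.

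\begin{lemma}\label{lem:inradius}
Let $\omega,\theta$ be nef classes on a compact K\"ahler manifold of dimension $d\geq2$. Suppose that $c_j=\omega^{d-j}\theta^j$ is positive for $j=0,1,2$. Then
\[
 s\,\theta\preceq\omega\qquad\text{for}\qquad
 s=\frac{c_1}{c_2}\bigg(1-\Big(1-\frac{c_0c_2}{c_1^2}\Big)^{1/d}\bigg).
\]
\end{lemma}

\begin{proof}
By (H) we have $c_0c_2\leq c_1^2$. The function $V(t)=\vol(\omega-t\theta)$ is continuous and non-increasing, with $V(0)=c_0$. Let $\tau$ be the supremum of all $t$ with $V(t)>0$. For $0\leq t<\tau$ write $\omega-t\theta=\kappa+E$ as in (F). Then
\[
 0\leq\kappa\,\omega^{d-2}\theta\leq c_1-tc_2 .
\]
In particular $\tau\leq c_1/c_2$, and $V(\tau)=0$. By (H) we also get $\kappa^{d-1}\theta\leq c_1(1-tc_2/c_1)^{d-1}$. For $h>0$, inequality (M) now gives
\[
 V(t+h)\geq\vol(\kappa-h\theta)\geq\kappa^d-dh\,c_1(1-tc_2/c_1)^{d-1}.
\]
By (F) we may replace $\kappa^d$ by $V(t)$ in the last expression. Summing over finer and finer partitions of $[0,\tau]$, we find
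\[
 0=V(\tau)\geq c_0-\frac{c_1^2}{c_2}\Big(1-(1-\tau c_2/c_1)^d\Big).
\]
This says that $\tau\geq s$. Since $\omega-\tau\theta$ is pseudoeffective, the lemma follows.
\end{proof}

\begin{definition}
Let $F$ be homogeneous of degree $d\geq2$ in $n$ variables. A pair $(a,b)$ of vectors in $\RR^n_{\geq0}$ is \emph{tangential} for $F$ if
\[
 \partial_a^dF=\partial_a^{d-1}\partial_bF=\partial_a^{d-2}\partial_b^2F>0 .
\]
\end{definition}

The name refers to Bol's description of this equality for convex bodies in terms of tangential bodies \cite[Section~7.6]{Sch}. Hu and Xiao \cite{HX} explain exact equalities of this kind on projective varieties by prime divisors. We need an approximate statement for transcendental classes.

\begin{proposition}\label{prop:algebraic}
Let $F\in\cK$ have degree $d\geq2$ and $n$ variables. If the differences $a-b$ of its tangential pairs span $\RR^n$, then $F\in\cV$.
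\end{proposition}

\begin{proof}
Choose a sequence of compact K\"ahler manifolds of dimension $d$ with nef classes $\omega_1,\ldots,\omega_n$ whose volume polynomials converge to $F$. Scalar factors are absorbed into the classes. We suppress the index of the sequence and discard finitely many terms when convenient. We also replace the manifolds by modifications finitely many times, which does not change intersection numbers.

Put $\Omega=\sum\omega_i$. Then $\Omega^d$ has a positive limit, since $F\neq0$. Call a sequence of nef classes $\sigma$ \emph{small} if $\sigma\Omega^{d-1}\to0$. Non-negative combinations of small sequences are small. If $\sigma$ is small, then by \eqref{eq:big}
\begin{equation}\label{eq:small}
 \varepsilon\Omega-\sigma\ \text{ is big for some positive numbers }\varepsilon\to0 .
\end{equation}
By monotonicity, adding small classes to the $\omega_i$ therefore does not change the limit $F$. We will do this in such a way that all classes land in $\NS$.

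Let $(a,b)$ be tangential, and put $\omega=\sum a_i\omega_i$ and $\theta=\sum b_i\omega_i$. The numbers $c_0,c_1,c_2$ of Lemma~\ref{lem:inradius} have a common positive limit, so $s\to1$. Hence $(1+\varepsilon)\omega-\theta$ is big for some positive $\varepsilon\to0$. By (F) we may write it as $\kappa+E$. Then
\[
 0\leq\kappa\,\omega^{d-1}\leq(1+\varepsilon)c_0-c_1\longrightarrow0 .
\]
By \eqref{eq:big} we have $\Omega\preceq C\omega$ with a constant $C$ independent of the term of the sequence. Thus $\kappa\Omega^{d-1}\leq C^{d-1}\kappa\,\omega^{d-1}$, and $\kappa$ is small. The class $\varepsilon\omega$ is small as well, and
\[
 (\omega-\theta)+\varepsilon\omega-\kappa=E\in\NS .
\]
We do this successively for $n$ tangential pairs whose differences form a basis of $\RR^n$. Taking linear combinations, we obtain small classes $\sigma_i,\rho_i$ with
\[
 L_i:=\omega_i+\sigma_i-\rho_i\in\NS\qquad(i=1,\ldots,n).
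\]

The $L_i$ need not be nef. To repair this, put $L=\sum L_i$. The numbers $L\Omega^{d-1}$ are bounded, and $L\succeq\frac12\Omega$ by \eqref{eq:small}. Using \eqref{eq:small} again, choose positive $\varepsilon\to0$ such that all the classes $\varepsilon L-\rho_i$ are big. Applying (F) to each in turn, write
\[
 \varepsilon L-\rho_i=\kappa_i+E_i
\]
with $\kappa_i$ nef and $E_i$ an effective real divisor. Since $\kappa_i\Omega^{d-1}\leq\varepsilon L\Omega^{d-1}$, the $\kappa_i$ are small. The classes
\[
 \omega_i':=\omega_i+\sigma_i+\kappa_i=L_i+\varepsilon L-E_i
\]
are nef by the first expression and lie in $\NS$ by the second. Their volume polynomials still converge to $F$.

Finally we apply (F) to the big class $L\in\NS$. On the resulting modification $\NS$ contains a K\"ahler class, and hence a rational one. This manifold is projective by Kodaira's theorem, and each $\omega_i'$ is a limit of ample $\QQ$-divisor classes on it. So $F\in\cV$.
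\end{proof}

Tangential pairs can be produced by diagonalization. For a polynomial $F$ and non-negative vectors $a,b$, we apply $\Delta$ to the variables $s,t$ of $F(x+sa+tb)$. The result is
\begin{equation}\label{eq:join}
 \sum_{i,j\geq0}u^{[i+j]}\,\partial_a^i\partial_b^jF .
\end{equation}
We say that it arises from $F$ by \emph{joining} $a$ and $b$. Setting $u=0$ gives back $F$.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $0\neq f\in\cC$ have degree $d$ and variables $x_1,\ldots,x_n$. We may assume $d\geq2$, since $\cV$ contains all non-negative constants and linear forms. The substitution $x_i\mapsto x_i+\varepsilon\sum_jx_j$ preserves $\cC$, and $\cV$ is closed. So we may also assume $f(e_i)>0$ for all $i$.

Put $F=y^2f$ and let $b$ be the basis vector belonging to $y$. Join $b$ successively with each of
\[
 a_0=2e_1,\quad a_1=e_1,\quad\ldots,\quad a_n=e_n .
\]
This gives a polynomial $J(x,y,u_0,\ldots,u_n)\in\cC\subseteq\cK$ of degree $d+2$. Let $a_l'$ be the basis vector belonging to $u_l$.

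The number $\partial_{a_l}^i\partial_b^{d+2-i}F$ vanishes unless $i=d$, in which case it equals $2\,\partial_{a_l}^df>0$. Since $d\geq2$, formula \eqref{eq:join} gives
\[
 \partial_{u_l}^{d+2-j}\partial_{a_l}^jJ=\partial_{u_l}^{d+2-j}\partial_b^jJ=2\,\partial_{a_l}^df
 \qquad(j=0,1,2).
\]
So $(a_l',a_l)$ and $(a_l',b)$ are tangential for $J$. The span of their differences contains $2e_1-b$ and $e_1-b$, hence $b$. It then contains all $a_l'$ and all $a_l$, so it is the whole space. Proposition~\ref{prop:algebraic} shows that $J\in\cV$. Since $\cV$ is admissible, $f=\frac12\partial_y^2J|_{u=0}$ lies in $\cV$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equivalence}]
Theorem~\ref{thm:converse} for $\cC=\cK$ shows that (1) implies (3). By Lemma~\ref{lem:admissible}, (3) implies (2). If (2) holds, then $\cK$ is admissible and contains all $P_m$, so Theorem~\ref{thm:criterion} gives (1).
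\end{proof}

\begin{remark}
Let $f$ have degree at least $2$ and positive coefficients. The proof shows that $f$ is a projective volume polynomial if and only if the single polynomial $J$ is a K\"ahler volume polynomial.
\end{remark}

\section{Application to realizable volume polynomials}\label{sec:realizable}

When tangential pairs are realized exactly, their differences are effective divisors. This ties the classes to the rational structure on cohomology. The idea of detecting rational structure through relations in the cohomology ring is familiar from Voisin's work on the Kodaira problem \cite{Voi}.

Let $\delta\colon\RR\to\RR$ be a $\QQ$-linear derivation. It extends to a derivation of the ring $H^*(Y,\RR)=H^*(Y,\QQ)\otimes\RR$ of a compact complex manifold $Y$, which kills rational classes and commutes with integration. We write $\dot\gamma=\delta(\gamma)$.

\begin{lemma}\label{lem:derivation}
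Let $a,b,h$ be nef classes on a compact K\"ahler fourfold $Y$, and let $c>0$. Suppose that for all $i,j\geq0$ with $i+j\leq4$
\begin{equation}\label{eq:model}
 a^ib^jh^{4-i-j}=
 \begin{cases}c&\text{if }i\leq2\text{ and }j\leq2,\\0&\text{otherwise.}\end{cases}
\end{equation}
Then $4\,\dot a\,a\,b^2=\dot c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inradius} the class $A=h-a$ is pseudoeffective. Using (Z), write $A=P+\sum p_iA_i$ with prime divisors $A_i$ and $p_i>0$. As $Ah^3=0$, we have $Ph^3=0$.

Let $\kappa$ be a K\"ahler class, and choose $C$ with $\kappa\preceq Ch$. Every push-forward $P'$ of a K\"ahler class from a modification satisfies $P'\kappa^3\leq C^3P'h^3$. Passing to the limit gives $P\kappa^3=0$. Since $P$ is pseudoeffective, $P=0$.

Let $\Theta$ be $h^2$ or $b^2$. By \eqref{eq:model},
\[
 h^2\Theta>0\qquad\text{and}\qquad Ah\Theta=A^2\Theta=0 .
\]
By (H), the form defined by $\Theta$ is negative semidefinite on the orthogonal complement of $h$. So $A$ lies in its kernel. Hence $\sum p_iA_i\Theta\kappa=0$ for every K\"ahler class $\kappa$. All summands are non-negative, so they all vanish. K\"ahler classes span $H^{1,1}(Y,\RR)$, and Poincar\'e duality gives $A_i\Theta=0$ in $H^6(Y,\RR)$. Since $\dot A=\sum\dot p_iA_i$, we get $A\Theta=\dot A\Theta=0$.

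The hypothesis is symmetric in $a$ and $b$, so a corresponding statement holds for $B=h-b$. In particular
\[
 Ab^2=\dot Ab^2=0\qquad\text{and}\qquad Bh^2=\dot Bh^2=0 .
\]
Applying $\delta$ to $h^4=c$ gives $4\dot hh^3=\dot c$. The relations above then yield
\[
 \dot b\,b\,h^2=\dot b\,h^3=\dot h\,h^3=\dot c/4
 \qquad\text{and}\qquad
 \dot h\,h\,b^2=\dot h\,a\,b^2=\dot a\,a\,b^2 .
\]
Applying $\delta$ to $h^2b^2=c$, we conclude that $2\,\dot a\,a\,b^2+\dot c/2=\dot c$.
\end{proof}

Let $X$ be the blow-up of $\PP^4$ along two disjoint lines. Let $h$ be the hyperplane class, and let $a,b$ be the pullbacks of the hyperplane class under the two projections $X\to\PP^2$ from the lines. These classes satisfy \eqref{eq:model} with $c=1$. For $t>0$ let
\[
 f_t=\frac1{4!}\int_X\big(v_1a+v_2b+v_3h+x_1a+x_2\,tb\big)^4,
 \qquad g_t(v_1,v_2,v_3,u)=\Delta(f_t).
\]
The polynomial $f_t$ is realized by semipositive forms, and $N^{-1}(g_t)$ is a diagonalization of $N^{-1}(f_t)$.

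\begin{proposition}\label{prop:example}
If $t$ is transcendental, then $g_t$ is not K\"ahler realizable.
\end{proposition}

\begin{proof}
Suppose otherwise. After rescaling, $g_t$ is the volume polynomial of nef classes $a',b',h',h''$ on a compact K\"ahler fourfold. The triple $(a',b',h')$ satisfies \eqref{eq:model} with $c=1$. By \eqref{eq:join},
\[
 (a')^i(tb')^j(h'')^{4-i-j}=\sum_{k+l=4-i-j}\int_Xa^{i+k}(tb)^{j+l}.
\]
Hence the triple $(a',tb',h'')$ satisfies \eqref{eq:model} with $c=t^2$.

As $t$ is transcendental, there is a derivation of $\RR$ with $\dot t=1$. Lemma~\ref{lem:derivation} for the first triple gives $\delta(a')\,a'(b')^2=0$. For the second it gives $4t^2\,\delta(a')\,a'(b')^2=2t$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realizable}]
Fix a transcendental $t>0$. The first statement follows from Proposition~\ref{prop:example}. For the second, we express a multiple of $g_t$ through derivatives of a realizable polynomial.

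The double cover $\PP^1\times\PP^1\to\PP^2$ pulls $\cO(1)$ back to $\cO(1,1)$. Take its fibre product with the projection $X\to\PP^2$ defining $b$, and resolve a component that dominates $X$. We get a smooth projective fourfold $X'$, generically finite of some degree $e$ over $X$. On it $b=b_1+b_2$, where the $b_i$ are pullbacks of the point class under morphisms to $\PP^1$.

On $X''=X'\times\PP^1\times\PP^1$ let $q_1,q_2$ be the point classes of the last two factors. Put $q=q_1+q_2$ and $\eta_i=q_i+tb_i$. Since $q_i^2=b_i^2=0$, we have $q_i\eta_i=tb_i\eta_i$, and therefore
\[
 q\,\eta_1\eta_2=tb\,\eta_1\eta_2 .
\]
Let $Y=\PP(\cO(a)\oplus\cO(q))$ be the bundle of rank one quotients over $X''$. Its tautological class $\xi$ is base point free, and $\xi^{k+1}$ pushes forward to $\sum_{i+j=k}a^iq^j$. So for $\gamma\in H^{8-2k}(X,\RR)$ we have
\[
 \int_Y\xi\eta_1\eta_2\cdot\xi^k\gamma=e\sum_{i+j=k}\int_Xa^i(tb)^j\gamma .
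\]
Comparing with \eqref{eq:join} shows that
\[
 e\,g_t=\frac1{4!}\int_Y\xi\eta_1\eta_2\,\big(v_1a+v_2b+v_3h+u\xi\big)^4 .
\]
Thus $e\,g_t$ arises from the volume polynomial of the semipositive classes $a,b,h,\xi,\eta_1,\eta_2$ on the sevenfold $Y$ by taking three partial derivatives and setting two variables to zero. Setting variables to zero preserves realizability. By Proposition~\ref{prop:example}, one of the three derivatives does not.

Both constructions start from semipositive forms, while Proposition~\ref{prop:example} excludes all nef classes. This proves the last statement.
\end{proof}

\end{document}
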